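\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathrm M}
\newcommand{\HL}{\mathcal M}
\newcommand{\Av}{\mathsf{Av}}
\newcommand{\B}{\mathsf B}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Grdn}{\mathrm{Gr}(d,n)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Maximal subspace averages beyond $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

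\begin{abstract}
We consider the single scale maximal average along $N$ arbitrary subspaces of codimension $k\geq2$ in $\R^n$. Di Plinio and Parissis found the growth in $N$ of its $L^2$ norm, up to logarithms. We find the growth of its $L^p$ norm, again up to logarithms, in a range of exponents that goes past $2$ in every codimension: the worst case is $N^{\frac{k+1-p}{kp}}$ whenever $1<p\leq 1+\frac{k}{k-1+2^{1-k}}$. The averages have no thickness, and the subspaces need not be separated or evenly distributed. As a consequence we obtain mixed norm estimates without logarithmic loss, uniformly over all probability measures on the Grassmannian.

The proof is an induction on the codimension. Each segment is given a thickness by a stopping time. Thick segments are moved into a small random family of hyperplanes, and thin segments are estimated in $L^2$.
\end{abstract}
\maketitle

\section{Introduction}
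Let $1\leq d<n$ and let $k\coloneqq n-d$. A subspace $\sigma$ in the Grassmannian $\Grdn$ and a finite set $\Sigma\subset\Grdn$ determine the operators
\[
\langle f\rangle_{\sigma}(x)\coloneqq\int_{\{y\in\sigma:\,|y|\leq1\}}f(x-y)\dd y,\qquad
\M_\Sigma f\coloneqq\max_{\sigma\in\Sigma}\,\langle|f|\rangle_\sigma,
\]
where $\mathrm dy$ is Lebesgue measure on $\sigma$. The choice of unit scale does not affect their $L^p$ norms. This article is about the quantity
\[
\mathsf C_{d,n}(p,N)\coloneqq\sup\big\{\|\M_\Sigma\|_{L^p(\R^n)}:\ \Sigma\subset\Grdn,\ \#\Sigma\leq N\big\},\qquad N\geq2.
\]
The main theorem of Di Plinio and Parissis in \cite{DPsub}, and the examples which accompany it, state that
\begin{equation}\label{e:DP}
\mathsf C_{d,n}(2,N)\lesssim N^{\frac{k-1}{2k}}(\log N)^{\frac k2},\qquad
\mathsf C_{d,n}(p,N)\gtrsim N^{\frac{k+1-p}{kp}}\quad(1<p<k+1).
\end{equation}
By interpolation, the power in the lower bound is the correct one for $p\leq2$. For $p>2$ interpolation only gives the power $N^{\frac{k-1}{kp}}$, which misses the lower bound by the factor $N^{\frac{p-2}{kp}}$.

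\subsection{Thin $(d,n)$-averages on $L^p$ with $p>2$}
Our main result closes this gap on an interval to the right of $2$, in all codimensions $k\geq2$. Set
\begin{equation}\label{e:exponents}
w_k\coloneqq k-1+2^{1-k},\qquad p_k\coloneqq1+\frac k{w_k}=2+\frac{1-2^{1-k}}{k-1+2^{1-k}}.
\end{equation}

\begin{theorem}\label{t:main}
Let $k=n-d\geq2$ and $1<p\leq p_k$. There is a constant $C_k$ such that for all $N\geq2$
\[
N^{\frac{k+1-p}{kp}}\lesssim\mathsf C_{d,n}(p,N)\lesssim N^{\frac{k+1-p}{kp}}(\log N)^{C_k}.
\]
The implicit constants depend only on $d$, $n$ and $p$.
\end{theorem}

The first few endpoints are $p_2=p_3=\frac73$, $p_4=\frac{57}{25}$ and $p_5=\frac{29}{13}$, and $p_k-2$ is asymptotic to $\frac1{k-1}$. For example, the maximal average along any $N$ directions in $\R^4$ has norm at most $N^{5/21}$ on $L^{7/3}(\R^4)$, up to logarithms, and this power is attained; the power given by \eqref{e:DP} is $N^{6/21}$. For $p\geq p_k$, interpolation with $L^\infty$ gives the power $N^{(1-1/w_k)/p}$ in place of $N^{(1-1/k)/p}$. Since $w_k<k$, the theorem gains a power of $N$ over \eqref{e:DP} for every $2<p<\infty$. We have not tried to optimize $C_k$, and we claim no improvement of the logarithm in \eqref{e:DP} at $p=2$.

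\subsection{Mixed norms for arbitrary measures on $\Grdn$}
The logarithms disappear if the maximum over $\Sigma$ is replaced by a suitable $L^q$ norm.

\begin{corollary}\label{c:mixed}
Let $k\geq2$, $1<p\leq p_k$ and $1\leq q<\frac{kp}{k+1-p}$. For every Borel probability measure $\nu$ on $\Grdn$ and every continuous $f\in L^p(\R^n)$,
\[
\bigg\|\Big(\int_{\Grdn}|\langle f\rangle_\sigma|^q\dd\nu(\sigma)\Big)^{\frac1q}\bigg\|_{L^p(\R^n)}\lesssim\|f\|_{L^p(\R^n)},
\]
with a constant independent of $\nu$. No such uniform bound holds if $q>\frac{kp}{k+1-p}$.
\end{corollary}

For $d=1$ and surface measure on the sphere, estimates of this kind go back to Christ, Duoandikoetxea and Rubio de Francia \cite{CDR}.

\subsection{Motivation and background}
One expects the conclusion of Theorem~\ref{t:main} to hold for all $1<p\leq k+1$. Applied to a $\delta$-net of directions, that statement contains the Nikodym maximal conjecture in $\R^{k+1}$. We do not prove it: the growth of $\mathsf C_{d,n}(p,N)$ for $p>p_k$ is left undetermined, and so is the need for a logarithm when $2<p\leq p_k$.

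In the plane the problem was solved by Katz \cite{Katz}, following work of C\'ordoba \cite{Cor} and Str\"omberg \cite{Str} on equispaced directions. The sharp power on $L^2$ for arbitrary directions is due to Demeter \cite{Dem} in $\R^3$, and to Di Plinio and Parissis \cite{DPalg,DPsub} in $\R^n$. With a supremum over all scales, it was obtained on $L^2$ by Kim \cite{Kim} for equidistributed directions and recently in \cite{DPcurves} for arbitrary directions in $\R^3$. The survey \cite{DPsurvey} has further references.

Much more is known for averages over $\delta$-tubes. Bourgain \cite{Bou} reached $p=\frac73$ in $\R^3$ and introduced an induction on the dimension, and Wolff \cite{Wolff} reached $p=\frac{n+2}2$ in $\R^n$. Following the solution of the three-dimensional Kakeya set conjecture by Wang and Zahl \cite{WZ}, a proof of the maximal conjecture in $\R^3$ has been announced in \cite{OAI}. These results do not give bounds for $\M_\Sigma$. Their constants grow as $\delta\to0$, while the input of $\M_\Sigma$ can oscillate at scales that are not controlled by $N$; see the discussion in \cite{Dem,DPalg}. We use none of them. The only directional estimate that we quote is the planar theorem of Katz.

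\subsection{Methodology}
Polar coordinates reduce matters to $N$ directions in $\R^{k+1}$. A broad--narrow decomposition in the manner of Bourgain and Guth \cite{BG}, based on the partition theorem of Matou\v sek \cite{Mat}, leaves us with a set $E$ each of whose points lies on many segments from several classes of directions.

The direction set has no natural scale, so we let $E$ choose one for each segment. Roughly, the thickness of a segment is the largest amount by which it can be fattened before the average of $\ind_E$ drops. A sufficiently thick segment can be turned into a nearby hyperplane, where the induction hypothesis applies. This is a form of the switch lemma of \cite{DPsub}. The hyperplanes must be few, and no other hyperplane may be closer to many of the directions. The minimax argument which provides them is that of Cheng, Jiang, Munagala and Wang \cite{CJMW} for stable lotteries in voting theory.

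The remaining segments are detected by high frequencies. An $\varepsilon$-net argument, as in Haussler and Welzl \cite{HW}, bounds their $L^2$ overlap by the overlap of certain plates. Two plates interact only when they nearly lie in a common hyperplane, and so the induction hypothesis applies a second time, now with a weight. The integral of this weight over $E$ is small because $E$ is covered many times by segments from other classes. Balancing the two cases gives the recursion $2w_k=k+w_{k-1}$, whose solution with $w_1=1$ is \eqref{e:exponents}.

\subsection{Notation}
\begin{itemize}
\item Outside the introduction and \S\S\ref{ss:proofA}--\ref{ss:proofcor}, $X\lesssim Y$ means $X\leq CY$ and $X\lessapprox Y$ means $X\leq C(\log(2+N))^CY$, where $C$ depends only on $k$.
\item Points and frequencies of $\R^{k+1}$ are written $x=(x',x_{k+1})$ and $\xi=(\xi',\xi_{k+1})$. Vectors in $\R^k\times\{0\}$ are \emph{horizontal}, and $B(\varrho)$ is the closed horizontal ball of radius $\varrho\geq0$ about the origin.
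\item We write $[y_1,\dots,y_j]\coloneqq\{\sum t_iy_i:|t_i|\leq1\}$. If $K$ is compact, convex and symmetric, $\Av_Kf(x)$ is the mean of $f$ over $x+K$, for Lebesgue measure on the span of $K$. We put $\B_\varrho\coloneqq\Av_{B(\varrho)}$, so that $\B_0$ is the identity.
\item $\HL_Z$ is the centered Hardy--Littlewood maximal operator along a subspace $Z$, radius zero included, and $\HL f\coloneqq\sup_{\varrho\geq0}\B_\varrho|f|$. All sets and functions are Borel.
\end{itemize}

\subsection{Structure of the article}
Section~\ref{s:prelim} states the directional form of the main theorem and collects the analytic tools. Section~\ref{s:select} contains three combinatorial lemmas. Section~\ref{s:broad} proves the broad estimate, which is the main step. Theorem~\ref{t:main} and its corollary are deduced in Section~\ref{s:end}.

\section{Directional averages and rounding to hyperplanes}\label{s:prelim}

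\subsection{The directional operator}
Let $\varphi(t)=c\exp(-1/(1-t^2))\ind_{(-1,1)}(t)$, normalized to have integral one. It is classical that $|\widehat\varphi(\tau)|\lesssim\exp(-c|\tau|^{1/2})$. Also $|\widehat\varphi|\leq1$, and $\widehat\varphi\geq\frac12$ on $[-1,1]$. Define
\[
A_vf(x)\coloneqq\int_\R f(x-tv)\varphi(t)\dd t,\qquad A_Vf\coloneqq\max_{v\in V}A_v|f|,\qquad\V_k\coloneqq\R^k\times\{1\}.
\]
The operator $A_v$ is self-adjoint, with multiplier $\widehat\varphi(v\cdot\xi)$.

\begin{theorem}\label{t:dir}
Let $k\geq1$ and let $V\subset\V_k$ have at most $N$ elements. Then
\[
\int_{\R^{k+1}}(A_Vf)^{p_k}\lessapprox N^{1-\frac1{w_k}}\int_{\R^{k+1}}|f|^{p_k}.
\]
\end{theorem}

For $k=1$ we have $w_1=1$ and $p_1=2$. A horizontal dilation gives all the vectors of $V$ length between $1$ and $2$, and the claim follows from the theorem of Katz \cite{Katz}: the single scale maximal average along $N$ directions has norm $O(\sqrt{\log N})$ on $L^2(\R^2)$. Until the end of \S\ref{ss:proofB} we fix $k\geq2$, assume Theorem~\ref{t:dir} for $k-1$, and abbreviate
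\begin{equation}\label{e:abbrev}
w\coloneqq w_k,\qquad\omega\coloneqq w_{k-1},\qquad q\coloneqq p_{k-1}=1+\frac{k-1}\omega.
\end{equation}
Thus $1\leq\omega\leq w$ and $2w=k+\omega$. A \emph{hyperplane} of $\V_k$ is an affine subspace of $\V_k$ of dimension $k-1$.

\begin{lemma}\label{l:round}
Let $H$ be a hyperplane of $\V_k$ and let $V'\subset\V_k$ have at most $r\leq2N$ elements. Put
\[
\mathcal A_{V',H}f\coloneqq\sup\big\{\B_\varrho A_v|f|:\ v\in V',\ k\varrho\geq\dist(v,H)\big\}.
\]
Then $\|\mathcal A_{V',H}f\|_q^q\lessapprox r^{1-1/\omega}\|f\|_q^q$.
\end{lemma}

\begin{proof}
Let $\tilde v$ be the point of $H$ nearest to $v$. If $|v-\tilde v|\leq k\varrho$ and $|t|\leq1$, then $x-tv+B(\varrho)\subset x-t\tilde v+B((k+1)\varrho)$. Hence $\mathcal A_{V',H}f\lesssim\max_{v\in V'}A_{\tilde v}\HL f$. There is a linear isomorphism of the span of $H$ onto $\R^k$ that maps $H$ onto $\V_{k-1}$. Apply the induction hypothesis on each translate of that span, and then the maximal theorem.
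\end{proof}

\subsection{Box averages and a low pass filter}
For $f\geq0$, inclusion of sets gives
\begin{equation}\label{e:absorb}
\Av_Kf(x+y)\leq(1+L)^{k+1}\Av_{(1+L)K}f(x),\qquad y\in LK.
\end{equation}
We combine this with two simple facts: $A_vf\lesssim\Av_{[v]}f$, and $\Av_{[y_1,\dots,y_j]}=\prod_i\Av_{[y_i]}$ if the nonzero $y_i$ are linearly independent.

Define $\Phi$ on $\R^k$ by $\widehat\Phi(\xi')=\prod_{j\leq k}(\ind_{[-2,2]}*\varphi)(\xi_j)$. It is real and even, $\widehat\Phi=1$ on the unit ball, and $|\Phi(y)|\lesssim\exp(-c|y|^{1/2})$. Convolution with $\Phi_\eta\coloneqq\eta^{-k}\Phi(\cdot/\eta)$ acts in the horizontal variables. Summing over dyadic shells shows that for $f\geq0$
\begin{equation}\label{e:nontangential}
|\Phi_\eta|*f(x)\lesssim(1+L)^k\,\HL f(x+y),\qquad y\in B(L\eta).
\end{equation}
We fix $\Lambda\coloneqq(C_*\log(2+N))^2$, where $C_*=C_*(k)$ is so large that $\Lambda$ exceeds the dimensional constants it is compared with below, and
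\begin{equation}\label{e:tails}
\sup_{|\tau|\geq\Lambda}|\widehat\varphi(\tau)|+\int_{|y|>\Lambda}|\Phi(y)|\dd y\leq(2N)^{-10}.
\end{equation}
Note that $N^{1/\Lambda}\lesssim1$. The exponent conjugate to $\Lambda$ is denoted by $\Lambda'$.

\begin{lemma}\label{l:sum}
Let $\#V\leq N$. Let $G_{v,\eta}$, for $v\in V$ and $\eta\in2^{\mathbb Z}$, be pairwise disjoint subsets of a set $G\subset\R^{k+1}$, and put
\[
h_v\coloneqq\sum_\eta\big(\ind_{G_{v,\eta}}+|\Phi_\eta|*\ind_{G_{v,\eta}}\big).
\]
Then, for every subspace $Z$,
\[
\sum_{v\in V}\|h_v\|_2^2\lesssim|G|,\qquad\Big\|\sum_{v\in V}\HL\HL_Zh_v\Big\|_\Lambda\lessapprox|G|^{1/\Lambda}.
\]
\end{lemma}

\begin{proof}
For $\psi\geq0$, \eqref{e:nontangential} gives $\int h_v\psi\lesssim\sum_\eta\int_{G_{v,\eta}}\HL\psi$. The Hardy--Littlewood operators have norm $O(s')$ on $L^s$. By duality we obtain the first claim, and also $\|\sum_vh_v\|_\Lambda\lesssim\Lambda|G|^{1/\Lambda}$.

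Now take $s=\Lambda'$. Recall the inequality of Fefferman and Stein \cite{FS},
\[
\int(\HL_Zf)^s\psi\lesssim s'\int|f|^s\HL_Z\psi,\qquad1<s\leq2,\quad\psi\geq0.
\]
Let $\psi$ have norm one in the dual of $L^{\Lambda/s}=L^{\Lambda-1}$. Applying the inequality twice,
\[
\int\sum_v(\HL\HL_Zh_v)^s\psi\lesssim\Lambda^2\int\Big(\sum_vh_v\Big)^s\HL_Z\HL\psi\lesssim\Lambda^4\Big\|\sum_vh_v\Big\|_\Lambda^s.
\]
This proves the second claim with an $\ell^s$ sum in $v$. Passing to the $\ell^1$ sum costs $N^{1/\Lambda}\lesssim1$.
\end{proof}

\section{Partitions, nets and random hyperplanes}\label{s:select}
Let $\pi:\R^{k+1}\to\R^k$ delete the first coordinate, so that $\ker\pi=\R e_1$ and $\pi\V_k=\V_{k-1}$. In this section $V\subset\V_k$ has at most $N$ elements and is in \emph{general position}. By this we mean that the images under $\pi$ of any $k$ distinct elements are linearly independent.

\subsection{Broad families}
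A function \emph{changes sign} on a set if it takes a positive value and a negative value there.

\begin{definition}
A family $\mathcal V$ of nonempty subsets of $V$ is \emph{broad} if, given any $k^2$ linear forms on $\R^k$, there is $V_*\in\mathcal V$ such that none of these forms changes sign on $\pi V_*$.
\end{definition}

\begin{lemma}\label{l:partition}
Let $2\leq D\leq\#V/2$. There is a partition of $V$ into at most $D$ classes, each with at most $4N/D$ elements, and a positive integer $J\lesssim D^{1-\frac1{k-1}}$, such that any $J+1$ of the classes form a broad family.
\end{lemma}

\begin{proof}
We use the partition theorem of Matou\v sek \cite{Mat}. It says that a set $P\subset\R^l$, given an integer $2\leq s<\#P$, can be split into classes of between $s$ and $2s$ points, each enclosed in a relatively open simplex, so that every hyperplane crosses $O_l((\#P/s)^{1-1/l})$ of the simplices. Here crossing means meeting without containing. For $l=1$ one simply takes consecutive blocks. Apply this to $P=\pi V\subset\V_{k-1}$, with $l=k-1$ and $s=\lceil\#V/D\rceil$. If a linear form changes sign on a class, its zero set crosses the corresponding simplex. So $k^2$ forms exclude only $O(D^{1-1/(k-1)})$ classes.
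\end{proof}

\subsection{A net for the frequency slabs}
The directions that respond to a frequency $\xi$ are those in
\[
V(\xi)\coloneqq\{v\in V:\ |v\cdot\xi|\leq\Lambda\}.
\]
Fix a broad family $\mathcal V$. A pair $\gamma=(U,V_*)$, with $U=(a_1,\dots,a_{k-1})\in V^{k-1}$ and $V_*\in\mathcal V$, is \emph{admissible} if $\pi a_1,\dots,\pi a_{k-1},\pi u$ are linearly independent for each $u\in V_*$. In that case we set
\begin{equation}\label{e:Vgamma}
V_\gamma\coloneqq\big\{v\in V:\ v\in k[U,u]+\R e_1\ \text{ for every }u\in V_*\big\}.
\end{equation}

\begin{lemma}\label{l:net}
Let $r_0\geq\Lambda$. There is a set $\Gamma$ of at most $\#\mathcal V\cdot(2\Lambda N/r_0)^{k-1}$ admissible pairs with the following property. If $\#V(\xi)\geq r_0$, then some $\gamma=(U,V_*)\in\Gamma$ satisfies
\[
U\in V(\xi)^{k-1},\qquad\#\big(V(\xi)\setminus V_\gamma\big)<r_0.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the sets $V(\xi)$ and the sets $V(\xi)\setminus([a_1,\dots,a_k]+\R e_1)$ with $a_j\in V$. The set $V(\xi)$ is determined by the position of $\xi$ relative to $2N$ hyperplanes, so $\#\mathcal F\lesssim N^{2k+1}$. Form $S\subset V$ by keeping each element independently with probability $\Lambda/r_0$. By Chernoff's bound, a given set with at least $r_0$ elements contains fewer than $k$ points of $S$ with probability at most $e^{-\Lambda/8}$. By Markov's inequality, $\#S\leq2\Lambda N/r_0$ with probability at least $\frac12$. We can therefore fix an $S$ obeying this bound which has at least $k$ points in each member of $\mathcal F$ of cardinality at least $r_0$. Let $\Gamma$ be the set of admissible pairs with $U\in S^{k-1}$.

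Suppose $\#V(\xi)\geq r_0$. Choose $a_1,\dots,a_k\in S\cap V(\xi)$ to maximize $|\det(\pi a_1,\dots,\pi a_k)|$. The maximum is positive by general position. By Cramer's rule, $S\cap V(\xi)\subset[a_1,\dots,a_k]+\R e_1$. Hence fewer than $r_0$ elements of $V(\xi)$ lie outside $[a_1,\dots,a_k]+\R e_1$.

Let $\beta_1,\dots,\beta_k$ be the coordinates on $\R^k$ in the basis $\pi a_1,\dots,\pi a_k$. Choose $V_*\in\mathcal V$ so that none of the forms $\beta_i\pm\beta_j$, $i<j$, changes sign on $\pi V_*$. The functions $|\beta_j|$ are then totally ordered on $\pi V_*$, and after relabeling $|\beta_k|$ is the largest. Since $\sum_j\beta_j=1$ on $\V_{k-1}$, we have $|\beta_k|\geq1/k$ on $\pi V_*$. So $\gamma\coloneqq(U,V_*)$, with $U=(a_1,\dots,a_{k-1})$, belongs to $\Gamma$. For $u\in V_*$,
\[
\pi a_k=\frac{\pi u}{\beta_k(\pi u)}-\sum_{j<k}\frac{\beta_j(\pi u)}{\beta_k(\pi u)}\,\pi a_j.
\]
It follows that $[a_1,\dots,a_k]\subset2[U]+k[u]+\R e_1\subset k[U,u]+\R e_1$, which proves the lemma.
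\end{proof}

\subsection{Random hyperplanes}
The next lemma is the existence of stable lotteries \cite{CJMW}, with directions as voters and hyperplanes as candidates. We include the short proof. For a tuple $\mathcal C$ of hyperplanes, $\dist(v,\mathcal C)$ is the distance from $v$ to their union.

\begin{lemma}\label{l:lottery}
Let $\mathcal H$ be a finite nonempty family of hyperplanes of $\V_k$ and let $R\geq1$ be an integer. There are numbers $\varrho_v\geq0$, for $v\in V$, and a random tuple $\mathcal C\in\mathcal H^R$ such that
\begin{itemize}
\item[\emph{1.}] $\mathbb P(\dist(v,\mathcal C)\leq\varrho_v)\geq\frac12$ for each $v\in V$;
\item[\emph{2.}] $\#\{v\in V:\dist(v,H)<\varrho_v\}\leq2N/R$ for each $H\in\mathcal H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X(\mathcal C,H)\coloneqq\#\{v:\dist(v,H)<\dist(v,\mathcal C)\}$. Given any distribution on $\mathcal H$, sample $H$ and the entries of $\mathcal C$ from it independently. By symmetry, $H$ is strictly the closest of these $R+1$ hyperplanes to a given $v$ with probability at most $1/(R+1)$. Thus $\mathbb EX\leq N/R$. By the minimax theorem there is one distribution of $\mathcal C$ for which $\mathbb EX(\mathcal C,H)\leq N/R$ for every $H\in\mathcal H$. Let $\varrho_v$ be a median of $\dist(v,\mathcal C)$, so that the first claim holds. Each $v$ with $\dist(v,H)<\varrho_v$ contributes at least $\frac12$ to $\mathbb EX(\mathcal C,H)$, and the second claim follows.
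\end{proof}

\section{The broad estimate}\label{s:broad}
Let $V\subset\V_k$ be in general position with $\#V\leq N$. Let $G_v$, $v\in V$, be pairwise disjoint sets whose union $G$ has finite positive measure. For $V'\subset V$ write
\[
T_{V'}\coloneqq\sum_{v\in V'}A_v\ind_{G_v}.
\]
Note that $0\leq T_V\leq N$ and $\int T_V=|G|$.

\begin{proposition}\label{p:broad}
Let $\mathcal V$ be a broad family with $\#\mathcal V\lesssim1$, and let $1\leq\mu\leq N$. The set
\[
E\coloneqq\{x:\ T_{V_*}(x)\geq\mu\ \text{ for every }V_*\in\mathcal V\}
\]
satisfies $\mu^{1+\frac wk}|E|\lessapprox N^{\frac{w-1}k}|G|$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Parameters and hyperplanes}\label{ss:setup}
Put
\[
\lambda\coloneqq\frac{\mu|E|}{|G|}\leq1,\qquad Y\coloneqq\frac N\mu\geq1.
\]
The proposition is equivalent to
\begin{equation}\label{e:goal}
N\lambda^k\lessapprox Y^w.
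\end{equation}
Let $r_0\coloneqq c_0\mu\lambda$, where the small constant $c_0=c_0(k)$ is chosen in \S\ref{ss:thin}. If $r_0<\Lambda$, then $N\lambda^k\leq Y\mu\lambda\lessapprox Y$ and we are done. So assume $r_0\geq\Lambda$; in particular $\lambda\geq1/N$. Let $\Gamma$ be given by Lemma~\ref{l:net}.

For each $\gamma=(U,V_*)\in\Gamma$ fix $u_0\in V_*$ and let $Z=Z_\gamma$ be the plane spanned by $u_0$ and $e_1$. By admissibility, $\R^{k+1}=\operatorname{span}U\oplus Z$. By \eqref{e:Vgamma}, the $Z$-component $z_v$ of any $v\in V_\gamma$ satisfies
\begin{equation}\label{e:zv}
v-z_v\in k[U].
\end{equation}
Choose an orthonormal basis $e_v,e_v^\perp$ of $Z$ with $z_v=|z_v|e_v$. Let $\zeta_1,\dots,\zeta_{k+1}$ be the basis dual to $a_1,\dots,a_{k-1},e_v,e_v^\perp$. For those $j$ for which the horizontal part $\zeta_j'$ is nonzero, let
\[
H_j(\gamma,v)\coloneqq\{y\in\V_k:\ \zeta_j\cdot y=0\}.
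\]
Let $\mathcal H$ be a finite nonempty family of hyperplanes containing all the $H_j(\gamma,v)$. We apply Lemma~\ref{l:lottery} to $\mathcal H$, with an integer $1\leq R\leq N$ to be chosen at the end, and write
\[
r\coloneqq\frac NR,\qquad\kappa\coloneqq\lambda^{k-1}r.
\]
No constant below depends on $R$.

\subsection{The thickness of a segment}
Let $F_v\coloneqq A_v\ind_E\leq1$ and $G_v'\coloneqq\{x\in G_v:F_v(x)>\lambda/2\}$. Since $\sum_v\int_{G_v}F_v=\int_ET_V\geq\lambda|G|$, we have
\begin{equation}\label{e:mass}
\sum_v\int_{G_v'}F_v\geq\frac{\lambda|G|}2.
\end{equation}
Almost everywhere, $\Phi_\eta*F_v$ tends to $F_v$ as $\eta\to0$ and to zero as $\eta\to\infty$. After removing a null set, we can define for $x\in G_v'$
\[
\eta(x)\coloneqq\min\big\{\eta\in2^{\mathbb Z}:\ |\Phi_\eta*F_v(x)|\leq\tfrac12F_v(x)\big\}.
\]
We claim that
\begin{equation}\label{e:heavy}
\B_\varrho F_v(x)\gtrapprox F_v(x)>\frac\lambda2,\qquad x\in G_v',\quad0\leq\varrho\leq\Lambda^4\eta(x).
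\end{equation}
This is trivial for $\varrho=0$. For $\varrho>0$ let $\eta$ be the largest dyadic number not exceeding $\min\{\varrho/\Lambda,\eta(x)/2\}$, so that $\Lambda\eta\leq\varrho\leq2\Lambda^4\eta$. By the minimality of $\eta(x)$ and by \eqref{e:tails},
\[
\tfrac12F_v(x)<|\Phi_\eta*F_v(x)|\leq C\Lambda^{4k}\,\B_\varrho F_v(x)+(2N)^{-10}.
\]
The last term is absorbed because $F_v(x)>1/(2N)$, and \eqref{e:heavy} follows.

Call $x\in G_v'$ \emph{thick} if $\varrho_v\leq\Lambda^4\eta(x)$, and \emph{thin} otherwise. One of the two kinds contributes at least $\lambda|G|/4$ to \eqref{e:mass}.

\subsection{Thick segments}
Suppose that the thick points do. By \eqref{e:heavy} and the first claim of Lemma~\ref{l:lottery},
\[
\lambda|G|\lessapprox\sum_v\int_{G_v}\B_{\varrho_v}F_v\leq2\,\mathbb E\sum_{v:\,\dist(v,\mathcal C)\leq\varrho_v}\int_{G_v}\B_{\varrho_v}F_v.
\]
Fix $\mathcal C=(H_1,\dots,H_R)$. Split the directions of the last sum into sets $V_1,\dots,V_R$ with $\dist(v,H_l)\leq\varrho_v$ for $v\in V_l$. By H\"older's inequality and Lemma~\ref{l:round}, that sum is at most
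\[
\int_G\max_l\mathcal A_{V_l,H_l}\ind_E\lessapprox|G|^{1-\frac1q}\Big(|E|\sum_{l:\,V_l\neq\varnothing}(\#V_l)^{1-\frac1\omega}\Big)^{\frac1q}\leq|G|^{1-\frac1q}\big(|E|\,Nr^{-\frac1\omega}\big)^{\frac1q}.
\]
The last step uses concavity. Since $|E|/|G|=\lambda/\mu$, we get $\lambda^{q-1}r^{1/\omega}\lessapprox Y$. In view of \eqref{e:abbrev} this reads
\begin{equation}\label{e:thick}
\kappa\lessapprox Y^\omega.
\end{equation}

\subsection{Thin segments}\label{ss:thin}
Suppose now that the thin points contribute at least $\lambda|G|/4$. Let $G_{v,\eta}$ be the set of thin $x\in G_v'$ with $\eta(x)=\eta$. Let $h_v$ be as in Lemma~\ref{l:sum} and put
\[
f_v\coloneqq\sum_\eta\big(\ind_{G_{v,\eta}}-\Phi_\eta*\ind_{G_{v,\eta}}\big),\qquad g_v\coloneqq A_vf_v.
\]
Then $|f_v|\leq h_v$, and so $\sum_v\|f_v\|_2^2\lesssim|G|$. By the definition of $\eta(x)$,
\[
\int_E\sum_vg_v=\sum_{v,\eta}\int_{G_{v,\eta}}(F_v-\Phi_\eta*F_v)\geq\frac{\lambda|G|}8.
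\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:lower}
\Big\|\sum_vg_v\Big\|_2^2\geq\frac{\mu\lambda|G|}{64}.
\end{equation}

For $U=(a_1,\dots,a_{k-1})$ let $P_U\coloneqq A_{a_1/\Lambda}\cdots A_{a_{k-1}/\Lambda}$. Its multiplier is at least $2^{1-k}$ at any $\xi$ with $U\in V(\xi)^{k-1}$. Fix $\xi$ with $\#V(\xi)\geq r_0$ and take $\gamma$ from Lemma~\ref{l:net}. The directions outside $V_\gamma$ consist of fewer than $r_0$ elements of $V(\xi)$, and of directions for which $|\widehat\varphi(v\cdot\xi)|\leq N^{-10}$. Hence
\[
\Big|\sum_{v\notin V_\gamma}\widehat{g_v}(\xi)\Big|^2\lesssim r_0\sum_v|\widehat{f_v}(\xi)|^2.
\]
If $\#V(\xi)<r_0$, the same bound holds for the sum over all of $V$. By Plancherel's theorem,
\[
\Big\|\sum_vg_v\Big\|_2^2\lesssim r_0|G|+\sum_{\gamma=(U,V_*)\in\Gamma}\Big\|P_U\sum_{v\in V_\gamma}g_v\Big\|_2^2.
\]
The implicit constant does not depend on $c_0$. We choose $c_0$ so small that the first term on the right accounts for at most half of \eqref{e:lower}. The other terms are controlled by the next lemma, which is proved in \S\ref{ss:plates}.

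\begin{lemma}\label{l:plates}
For each $\gamma=(U,V_*)\in\Gamma$,
\[
\Big\|P_U\sum_{v\in V_\gamma}g_v\Big\|_2^2\lessapprox\lambda^{-q}\,r^{1-\frac1\omega}\,\frac{|G|}\mu.
\]
\end{lemma}

Since $\#\Gamma\lessapprox(N/(\mu\lambda))^{k-1}$, we conclude that $\mu^{k+1}\lambda^{k+q}\lessapprox N^{k-1}r^{1-1/\omega}$. Now $r^{1-1/\omega}=\kappa^{1-1/\omega}\lambda^{q-k}$ and $\mu=N/Y$, so this becomes
\begin{equation}\label{e:thin}
(N\lambda^k)^2\lessapprox Y^{k+1}\kappa^{1-\frac1\omega}.
\end{equation}

\subsection{Proof of Proposition~\ref{p:broad}}
For each integer $1\leq R\leq N$, at least one of \eqref{e:thick} and \eqref{e:thin} holds. Let $\kappa_0\coloneqq\Lambda^CY^\omega$, with $C=C(k)$ so large that \eqref{e:thick} fails whenever $\kappa\geq\kappa_0$. If $N\lambda^{k-1}<\kappa_0$, then \eqref{e:goal} holds because $\lambda\leq1$ and $\omega\leq w$. Otherwise take $R=\lfloor N\lambda^{k-1}/\kappa_0\rfloor$, which lies between $1$ and $N$. Then $\kappa_0\leq\kappa\leq2\kappa_0$, so \eqref{e:thin} holds and gives
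\[
(N\lambda^k)^2\lessapprox Y^{k+1}Y^{\omega-1}=Y^{2w}.
\]
This is \eqref{e:goal}.\qed

\subsection{Proof of Lemma~\ref{l:plates}}\label{ss:plates}
We use the notation of \S\ref{ss:setup}. Expanding the square, it suffices to bound
\begin{equation}\label{e:pairs}
\sum_{v\in V_\gamma}\ \sum_{\substack{\bar v\in V_\gamma\\|z_{\bar v}|\leq|z_v|}}\Big|\int f_{\bar v}\;P_U^2A_vA_{\bar v}f_v\Big|.
\end{equation}

\subsubsection*{Step 1: the box of a pair}
For a pair $v,\bar v$ in \eqref{e:pairs} let $b\coloneqq|z_{\bar v}\cdot e_v^\perp|\leq|z_v|$ and
\[
K\coloneqq[U,z_v,be_v^\perp]=\{y:\ |\zeta_j\cdot y|\leq\ell_j\text{ for all }j\},\qquad(\ell_j)=(1,\dots,1,|z_v|,b).
\]
The box may be degenerate. For one choice of sign we have $z_{\bar v}\pm be_v^\perp\in[z_v]$. Together with \eqref{e:zv}, this gives
\begin{equation}\label{e:box}
\bar v\in kK,\qquad K\subset C[U,v,\bar v].
\end{equation}
Let $\delta=\delta(v,\bar v)$ be the minimum of $\ell_j/|\zeta_j'|$ over those $j$ with $\zeta_j'\neq0$. Then
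\begin{equation}\label{e:delta}
B(\delta)\subset K,\qquad\min_j\,\dist\big(\bar v,H_j(\gamma,v)\big)\leq k\delta.
\end{equation}
Indeed, $|\zeta_j\cdot y|\leq|\zeta_j'||y|$ for horizontal $y$, and the distance from $\bar v$ to $H_j(\gamma,v)$ equals $|\zeta_j\cdot\bar v|/|\zeta_j'|\leq k\ell_j/|\zeta_j'|$.

\subsubsection*{Step 2: segments much thinner than the box}
Suppose $\delta>0$ and consider the terms of $f_{\bar v}$ with $\Lambda^3\eta<\delta$. Their sum is bounded by $h_{\bar v}$ and has Fourier support in $|\xi'|\geq\Lambda^3/\delta$. For such $\xi$, \eqref{e:delta} gives $\max_{y\in K}|y\cdot\xi|\geq\Lambda^3$. By \eqref{e:box}, one of the numbers $|a_j\cdot\xi|$, $|v\cdot\xi|$, $|\bar v\cdot\xi|$ is at least $\Lambda^2$. The multiplier of $P_U^2A_vA_{\bar v}$ is then at most $N^{-10}$ in absolute value. Altogether these terms contribute $O(N^{-8}|G|)$ to \eqref{e:pairs}. This is acceptable, since $\lambda\leq1\leq r$ and $\mu\leq N$.

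Put $Q_{v,\bar v}\coloneqq P_U^2A_vA_{\bar v}h_v$. What remains of \eqref{e:pairs} is at most $\sum_{v\in V_\gamma}I_v$, where
\begin{equation}\label{e:Iv}
I_v\coloneqq\sum_{\substack{\bar v\in V_\gamma\\|z_{\bar v}|\leq|z_v|}}\ \sum_{\eta:\,\Lambda^3\eta\geq\delta(v,\bar v)}\ \int_{G_{\bar v,\eta}}\big(Q_{v,\bar v}+|\Phi_\eta|*Q_{v,\bar v}\big).
\end{equation}

\subsubsection*{Step 3: a weight independent of $\bar v$}
On nonnegative functions we have $P_U\lessapprox\Av_{[U]}$. By \eqref{e:absorb} this average absorbs the second factor $P_U$, and also the shifts \eqref{e:zv} of $v$ and $\bar v$. Next, $\Av_{[z_v]}$ absorbs the component of $z_{\bar v}$ along $e_v$. Thus
\[
Q_{v,\bar v}\lessapprox\Av_{C[U]}\Av_{[z_v]}\Av_{[z_{\bar v}]}h_v\lesssim\Av_{CK}h_v.
\]
By \eqref{e:box} and \eqref{e:delta} we have $[\bar v]+B(\delta)\subset(k+1)K$. So \eqref{e:absorb} gives a constant $C_1=C_1(k)$ such that, for all $x$ and all $y\in[\bar v]+B(\delta)$,
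\begin{equation}\label{e:W0}
Q_{v,\bar v}(x)\lessapprox\Av_{C_1K}h_v(x+y)\lesssim\Av_{C_1[U,z_v]}\HL_Zh_v(x+y).
\end{equation}
The second inequality holds because $b\leq|z_v|$: the mean over a rectangle in $Z$ is dominated by the mean, along its long axis, of means over discs whose radius is its short side. Define
\[
W_v\coloneqq\Av_{C_1[U,z_v]}\HL\HL_Zh_v.
\]
This function dominates the function on the right of \eqref{e:W0}, and also the result of applying $\HL$ to it. Using \eqref{e:W0}, and \eqref{e:nontangential} for the second line, we find
\begin{equation}\label{e:W}
\begin{aligned}
Q_{v,\bar v}(x)&\lessapprox W_v(x+y),&&y\in[\bar v]+B(\delta),\\
|\Phi_\eta|*Q_{v,\bar v}(x)&\lessapprox W_v(x+y),&&y\in[\bar v]+B(\Lambda^3\eta).
\end{aligned}
\end{equation}

\subsubsection*{Step 4: the induction hypothesis with a weight}
Fix $v$ and abbreviate $H_j=H_j(\gamma,v)$. By the second claim of Lemma~\ref{l:lottery}, each set
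\[
V_j\coloneqq\{\bar v\in V:\ \dist(\bar v,H_j)<\varrho_{\bar v}\}
\]
has at most $2r$ elements. The domains of integration in \eqref{e:Iv} are pairwise disjoint. Hence $I_v=\int_0^\infty|\Omega_s|\dd s$, where $\Omega_s$ is the set of points of these domains at which the corresponding integrand exceeds $s$.

Let $x\in\Omega_s\cap G_{\bar v,\eta}$. One of the two terms of the integrand exceeds $s/2$ at $x$. By \eqref{e:W} there is $\varrho\in\{\delta,\Lambda^3\eta\}$ such that $W_v>\Lambda^{-C}s$ on all of $x+[\bar v]+B(\varrho)$. With $E_s\coloneqq E\cap\{W_v>\Lambda^{-C}s\}$, it follows that
\[
\B_\varrho A_{\bar v}\ind_{E_s}(x)=\B_\varrho A_{\bar v}\ind_E(x)\gtrapprox\lambda.
\]
Here we used \eqref{e:heavy}, which applies since $\delta\leq\varrho\leq\Lambda^3\eta$. By \eqref{e:delta}, and because $x$ is thin, there is a $j$ with
\[
\dist(\bar v,H_j)\leq k\delta\leq k\varrho\leq\Lambda^4\eta<\varrho_{\bar v}.
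\]
So $\bar v\in V_j$, and $\mathcal A_{V_j,H_j}\ind_{E_s}(x)\gtrapprox\lambda$. Lemma~\ref{l:round} now yields $|\Omega_s|\lessapprox\lambda^{-q}r^{1-1/\omega}|E_s|$. Integrating in $s$,
\begin{equation}\label{e:weighted}
I_v\lessapprox\lambda^{-q}r^{1-\frac1\omega}\int_EW_v.
\end{equation}

\subsubsection*{Step 5: summing the weights}
It remains to show that $\sum_{v\in V_\gamma}\int_EW_v\lessapprox|G|/\mu$. By the definition of $E$ we have $\mu\ind_E\leq T_{V_*}$. Therefore
\[
\mu\int_EW_v\leq\sum_{u\in V_*}\int(\HL\HL_Zh_v)\;\Av_{C_1[U,z_v]}A_u\ind_{G_u}.
\]
Let $v\in V_\gamma$ and $u\in V_*$. By \eqref{e:Vgamma} and \eqref{e:zv} there is $\tau\in\R$ with $z_v-\tau e_1\in2k[U,u]$. The vectors $a_1,\dots,a_{k-1},u$ are independent, so \eqref{e:absorb} gives
\[
\Av_{C_1[U,z_v]}A_u\ind_{G_u}\lesssim\Av_{C_1[z_v]}\Av_{C_1[U,u]}\ind_{G_u}\lesssim\HL_{\R e_1}\Av_{C[U,u]}\ind_{G_u}\eqqcolon\psi_u.
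\]
The function $\psi_u$ does not depend on $v$, and $\|\psi_u\|_{\Lambda'}\lesssim\Lambda|G_u|^{1/\Lambda'}$. Also $\sum_u|G_u|^{1/\Lambda'}\leq N^{1/\Lambda}|G|^{1/\Lambda'}$. By Lemma~\ref{l:sum},
\[
\mu\sum_{v\in V_\gamma}\int_EW_v\lesssim\Big\|\sum_{v\in V}\HL\HL_Zh_v\Big\|_\Lambda\sum_{u\in V_*}\|\psi_u\|_{\Lambda'}\lessapprox|G|.
\]
Together with \eqref{e:weighted}, this proves the lemma.\qed

\section{Sharp powers for maximal subspace averages}\label{s:end}

\subsection{Proof of Theorem~\ref{t:dir}}\label{ss:proofB}
Write $p=p_k$, so that $p'=1+w/k$. Let $\mathsf K(N)$ be the least constant such that
\[
\int T_V^{p'}\leq\mathsf K(N)|G|
\]
for all $V\subset\V_k$ with $\#V\leq N$ and all disjoint sets $G_v$. Trivially $\mathsf K(N)\leq N^{w/k}$. For fixed sets $G_v$, the function $T_V\in L^{p'}$ depends continuously on the vectors $v$. So it is enough to consider $V$ in general position.

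Let $D=D(k)\geq8$ be a large constant. If $\#V<2D$ we use the trivial bound. Otherwise take the classes $V_i$ and the integer $J$ from Lemma~\ref{l:partition}. At each point, separate the $J$ largest of the numbers $T_{V_i}$ from the others. H\"older's inequality gives
\[
T_V^{p'}\leq2^{p'}J^{\frac wk}\sum_iT_{V_i}^{p'}+(2D)^{p'}\sum_{\mathcal V}\min_{V_*\in\mathcal V}T_{V_*}^{p'},
\]
where $\mathcal V$ runs over the families of $J+1$ classes. There are at most $2^D$ of these, and all are broad. For each of them, the region where the minimum is less than one contributes at most $|G|$ to its integral. On the rest we apply Proposition~\ref{p:broad} with dyadic $\mu\in[1,N]$. We obtain
\[
\mathsf K(N)\leq C_2D^{\frac wk\left(1-\frac1{k-1}\right)}\mathsf K(4N/D)+C_DN^{\frac{w-1}k}(\log(2+N))^{C_D},
\]
with $C_2$ independent of $D$. Because $w>k-1$, we have
\begin{equation}\label{e:narrow}
\frac wk\Big(1-\frac1{k-1}\Big)<\frac{w-1}k.
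\end{equation}
We can therefore fix $D$ so that $C_2D^{\frac wk(1-\frac1{k-1})}(4/D)^{\frac{w-1}k}\leq\frac12$. Induction on $N$ then shows that $\mathsf K(N)\lessapprox N^{(w-1)/k}$.

Let $f\geq0$ and $s>0$. Split $G=\{A_Vf>s\}$ into disjoint sets $G_v$ on which $A_vf>s$. Then $s|G|\leq\int fT_V\leq\|f\|_p(\mathsf K(N)|G|)^{1/p'}$. Since $p-1=k/w$, this gives
\[
|\{A_Vf>s\}|\lessapprox N^{1-\frac1w}s^{-p}\|f\|_p^p.
\]
We pass to the strong type as in \cite{Str}. Cut $f$ at the heights $s/3$ and $Ns$. Use the weak type bound on the middle piece, and the bound $\|A_V\|_{L^1}\leq N$ on the top piece, to get
\[
|\{A_Vf>s\}|\lessapprox N^{1-\frac1w}s^{-p}\int_{\{s/3<f\leq Ns\}}f^p+\frac Ns\int_{\{f>Ns\}}f.
\]
Multiply by $s^{p-1}$ and integrate in $s$. The two terms give $N^{1-1/w}\log(3N)\|f\|_p^p$ and $O(N^{2-p})\|f\|_p^p$. As $p\geq2$, this closes the induction on $k$.\qed

\begin{remark}
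Condition \eqref{e:narrow} says that $p<2+\frac1{k-1}$. The exponents $p_k$ approach this limit exponentially fast, so a substantially longer range in high codimension would need a different treatment of the narrow term.
\end{remark}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proofA}
By choosing a largest $d\times d$ minor of a basis, each $\sigma\in\Grdn$ can be written as the graph, over some coordinate $d$-plane, of a matrix $L_\sigma$ with entries in $[-1,1]$. After splitting $\Sigma$ into $\binom nd$ parts and permuting coordinates, we may assume that $\sigma=\{(L_\sigma y,y):y\in\R^d\}$ for all $\sigma\in\Sigma$. Polar coordinates in $y$ give
\[
\M_\Sigma f(x)\lesssim\int_{\mathbb S^{d-1}}\max_{\sigma\in\Sigma}\int_{-1}^1\big|f\big(x-t(L_\sigma\theta,\theta)\big)\big|\dd t\dd\theta.
\]
For fixed $\theta$, identify $\R^k\oplus\R\theta$ with $\R^{k+1}$. The vectors $(L_\sigma\theta,\theta)$ become a set $V_\theta\subset\V_k$ with at most $N$ elements. On each translate of this subspace the inner maximum is dominated by $A_{2V_\theta}f$, and $A_{2V_\theta}$ has the same norm as $A_{V_\theta}$. Theorem~\ref{t:dir}, Fubini's theorem and Minkowski's inequality now give the upper bound at $p=p_k$, because
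\[
\frac1{p_k}\Big(1-\frac1{w_k}\Big)=\frac{k+1-p_k}{kp_k}.
\]
The exponent $\frac{k+1-p}{kp}$ is affine in $1/p$ and equals one at $p=1$. So the range $1<p<p_k$ follows by interpolation with the trivial bound $\mathsf C_{d,n}(1,N)\lesssim N$.

The lower bound is the one in \eqref{e:DP}, and we recall the example. Let $\Sigma$ consist of the subspaces $\R^{d-1}\oplus\R e$, where $e$ runs over a $\delta$-net of $\mathbb S^k$ with $\delta\sim N^{-1/k}$. Let $f$ be the indicator of the product of the ball of radius $2$ in $\R^{d-1}$ and the ball of radius $2\delta$ in $\R^{k+1}$. Then $\M_\Sigma f\gtrsim\delta$ on the ball of radius $\frac12$ in $\R^n$, while $\|f\|_p\sim\delta^{(k+1)/p}$.\qed

\subsection{Proof of Corollary~\ref{c:mixed}}\label{ss:proofcor}
Here $q$ is the exponent in the corollary, and $q_0\coloneqq\frac{kp}{k+1-p}$. Let $t\mapsto F^*(x,t)$ be the decreasing rearrangement of $\sigma\mapsto|\langle f\rangle_\sigma(x)|$ with respect to $\nu$. Let $\Sigma$ consist of $2^j$ independent samples from $\nu$, with $j\geq1$. For each $x$ we have $\M_\Sigma f(x)\geq F^*(x,2^{-j})$ with probability at least $1-1/e$. Taking expectations in Theorem~\ref{t:main},
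\[
\|F^*(\cdot,2^{-j})\|_p\lesssim2^{j/q_0}j^{C_k}\|f\|_p.
\]
The $L^q(\nu)$ norm at $x$ is at most $\sum_{j\geq1}2^{-j/q}F^*(x,2^{-j})$, and the resulting series converges for $q<q_0$. Conversely, a uniform bound applied to the normalized counting measure on $\Sigma$ gives $\mathsf C_{d,n}(p,N)\lesssim N^{1/q}$, which forces $q\leq q_0$.\qed

\end{document}
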